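# One wrong guess suffices on every linear order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players stand on a linear order. Each hears the earlier guesses, sees the later hats, and guesses her own hat. If the order is not a well-order, a strategy need not determine a unique play. We prove that on every linear order, and for every colour set, there is a strategy with a unique play and at most one wrong guess. For subsets of the real line this was conjectured by Hegedűs and Kovács. The result follows from a transfer theorem: on a linear order, requiring a unique play never increases a finite bound on the number of errors. When each player has her own colour set, we characterise exactly when one error suffices. We also compute the optimal number of errors whenever there is no first player with finitely many colours. Both the one-error theorem and the transfer theorem fail on a countable partial order of width two.

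## 1. Introduction

We work in ZFC. Let $L$ be a nonempty linear order. Each player $t\in L$ has a *palette* $C_t$ of at least two colours. Put $\Omega=\prod_{t\in L}C_t$ and
$$D(x,y)=\{t\in L:x_t\ne y_t\}\qquad(x,y\in\Omega).$$

A *strategy* is a family of functions $F_t:\prod_{s\ne t}C_s\to C_t$. A *play* for a hat assignment $c\in\Omega$ is a sequence of guesses $g\in\Omega$ such that
$$g_t=F_t(g|_{<t},\,c|_{>t})\qquad\text{for every }t\in L.$$
Its *error set* is $D(c,g)$. The strategy is *well-posed* if every hat assignment has exactly one play. A property of the error set can be *guaranteed* if it holds in all plays of some well-posed strategy.

When $L\subseteq\mathbb R$ and all palettes are equal, this is the game of Hegedűs and Kovács [4].

### Previous results

For a common palette, it is known that at most one error can be guaranteed in the following cases.

- $L=\mathbb N$ (see Hardin and Taylor [3]).
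- $L$ is well-ordered (Glivický [1]). Shizuma [7] studies more general games with well-ordered rounds.
- $L\subseteq\mathbb R$ is backwards well-ordered and there are two colours [4, Theorem 1.6]. An extension to more colours is indicated in [4, Remark 3.9].
- $L\subseteq\mathbb R$ is arbitrary, but the players also see all earlier hats [4, Theorem 1.8].

Hegedűs and Kovács show that the classical parity strategy on $[0,1]$ can have several plays for one assignment. They conjecture that one error can nevertheless be guaranteed for every $L\subseteq\mathbb R$ and every colour set [4, Conjecture 1.7]. The closing declaration of [4] announces a forthcoming manuscript with a proof for all $L\subseteq\mathbb R$. I have not seen that manuscript and claim no priority for that case.

### New results

The first theorem removes every restriction on the order. It also determines where the error can be confined. A set $A\subseteq L$ is *coinitial* if for every $t\in L$ there is $a\in A$ with $a\le t$.

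**Theorem A.** *Let $L$ be any nonempty linear order, and let all players have the same palette, of any cardinality at least two. Then at most one error can be guaranteed. More precisely, for $A\subseteq L$, one can guarantee that there is at most one error and that all players outside $A$ are correct if and only if $A$ is coinitial.*

Since players may ignore additional information, Theorem A contains all the results listed above, as well as the conjecture.

The second theorem gives the general reason. Fix a colour $0$ in each palette, and let $\Omega_0$ be the set of sequences with finitely many nonzero entries. A *protocol* is a map $\Gamma:\Omega_0\to\Omega_0$ such that, for all $d,d'\in\Omega_0$ and $t\in L$,
$$\Gamma(d)|_{<t}=\Gamma(d')|_{<t}\ \text{ and }\ d|_{>t}=d'|_{>t}\quad\Longrightarrow\quad\Gamma(d)_t=\Gamma(d')_t.$$
Its error sets are the sets $D(d,\Gamma(d))$. A protocol only describes intended plays for finitely supported assignments. It involves no uniqueness requirement.

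Call a family $\mathcal E$ of finite subsets of $L$ *admissible* if it is closed under subsets and every infinite strictly decreasing sequence in $L$ has a finite subset outside $\mathcal E$. For example, the sets of size at most $k$ form an admissible family.

**Theorem B (transfer).** *For any linear order, any palettes and any admissible family $\mathcal E$, the following are equivalent.*

- (a) *Some well-posed strategy has all its error sets in $\mathcal E$.*
- (b) *For some strategy, every hat assignment has at least one play with error set in $\mathcal E$.*
- (c) *Some protocol has all its error sets in $\mathcal E$.*

For unequal palettes, consider the cardinal sum
$$\mu(t)=\sum_{s\le t}|C_s|.$$
A *tower of length $m$* is a sequence $t_1<\dots<t_m$ with $|C_{t_{j+1}}|>\mu(t_j)$ for all $j<m$.

**Theorem C.** *Let the linear order and the palettes be arbitrary.*

1. *At most one error can be guaranteed if and only if $|C_u|\le\mu(t)$ for all $t,u\in L$.*
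2. *Suppose that there is no first player, or that the first player has an infinite palette. For each integer $k\ge1$, at most $k$ errors can be guaranteed if and only if there is no tower of length $k+1$.*
3. *It can always be guaranteed that there are only finitely many errors.*

For example, let $L=(0,1]$ and give every player $t<1$ two colours. The optimum is one error if $|C_1|\le 2^{\aleph_0}$, and two errors otherwise.

If there is a first player with a finite palette and some other palette is larger, Theorem C shows that one error is not enough. We do not compute the optimum in that case.

Finally, linearity is essential. On a partial order, let each player hear the guesses of those below her and see the hats of all the remaining players except herself.

**Theorem D.** *There is a countable partial order of width two, with a least element, on which the two-colour game has the following properties. Some strategy has, for every assignment, a play with at most one error. No well-posed strategy does.*

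### Method and credits

As in the Gabay–O'Connor argument (see [3]), we extend a protocol to all of $\Omega$ by choosing representatives modulo finite differences. Two devices then remove the unwanted plays.

First, a player whose information occurs in no intended play contradicts the Hardin–Taylor predictor [2] of her own guess. This forces the set of such players to be well-ordered. It serves the purpose of the "alarms" in [4].

Second, we choose the representatives so that errors cannot accumulate densely while everyone's information looks as intended. This uses a closure argument in the style of Miller [6] and Komjáth [5].

The idea of sending a message through the position of a deliberate error, used in Sections 4 and 5, is taken from [4]. All proofs are included.

## 2. Three lemmas

Give each $C_t$ the structure of an abelian group with identity $0$, and fix a nonzero element $1_t\in C_t$. Let $\mathbf e_t\in\Omega_0$ have value $1_t$ at $t$ and $0$ elsewhere.

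Write $x\sim y$ if $D(x,y)$ is finite, and $[x]$ for the class of $x$. Define the *splice* $\langle x,y\rangle_t\in\Omega$ by
$$(\langle x,y\rangle_t)_s=\begin{cases}y_s&s\le t,\\ x_s&s>t.\end{cases}$$
Thus $\langle c,g\rangle_t$ is the information of player $t$, completed by her own guess.

**Lemma 1 (Hardin–Taylor [2]).** *There are functions $\pi_t:\prod_{s<t}C_s\to C_t$ such that, for every $g\in\Omega$, the set $\{t:g_t\ne\pi_t(g|_{<t})\}$ is well-ordered.*

*Proof.* Fix a well-order $\prec$ of $\Omega$. Let $g^{(t)}$ be the $\prec$-least sequence that agrees with $g$ before $t$, and let $\pi_t(g|_{<t})$ be its value at $t$. If $s<t$, then $g^{(s)}\preceq g^{(t)}$. If the prediction at $s$ is wrong, these two sequences differ at $s$. Hence $t\mapsto g^{(t)}$ is strictly increasing on the set of wrong predictions. ∎

**Lemma 2.** *Let $(R_p)_{p\in P}$ be subsets of a set $X$, each with its own linear order $<_p$. Suppose that for every ordered pair $(u,v)$ there is at most one $p$ with $u,v\in R_p$ and $u<_pv$.*

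*Then there are pairwise disjoint sets $R_p^i\subseteq R_p$, indexed by $(p,i)\in P\times\{0,1\}$, such that every convex subset of $R_p$ containing a copy of $\mathbb Q$ meets both $R_p^0$ and $R_p^1$.*

*Proof.* Call $(u,v)$ *wide* if $u<_pv$ for some $p$, necessarily unique, and the open interval between them in $R_p$ contains a copy of $\mathbb Q$. Choose one such copy $W(u,v)$. A convex subset of $R_p$ that contains a copy of $\mathbb Q$ contains a wide pair $u<_pv$, and therefore contains $W(u,v)$.

We use induction on $|X|$. If $X$ is countable, list the triples $(u,v,i)$ with $(u,v)$ wide and $i\in\{0,1\}$ in a sequence of length at most $\omega$. For each triple, choose a point of $W(u,v)$ not chosen before and put it into the corresponding $R_p^i$.

Now let $X=\{x_\xi:\xi<\lambda\}$, where $\lambda=|X|$ is uncountable. Let $X_\alpha$ be the smallest set that contains $\{x_\xi:\xi<\alpha\}$ and contains $W(u,v)$ for each of its wide pairs. These sets form an increasing chain with union $X$. The chain is continuous at limits, $X_0=\varnothing$, and $|X_\alpha|\le|\alpha|+\aleph_0<\lambda$.

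The layers $Y_\beta=X_{\beta+1}\setminus X_\beta$ partition $X$. Apply the induction hypothesis to the family $(R_p\cap Y_\beta)_{p\in P}$ in each layer. Let $R_p^i$ be the union over all layers of the resulting sets.

Let $J\subseteq R_p$ be convex and contain a copy of $\mathbb Q$. Take the least $\alpha$ for which $J\cap X_\alpha$ contains a wide pair $u<_pv$. By continuity, $\alpha=\beta+1$ for some $\beta$, and $W(u,v)\subseteq J\cap X_{\beta+1}$.

Any two points of $W(u,v)$, taken in increasing order, form a wide pair. By minimality, at most one point of $W(u,v)$ lies in $X_\beta$. So $J\cap Y_\beta$ is a convex subset of $R_p\cap Y_\beta$ containing a copy of $\mathbb Q$. It therefore meets both $R_p^0$ and $R_p^1$. ∎

For $x,y\in\Omega$, put
$$T(x,y)=\{t\in D(x,y): t\text{ has no immediate successor in }D(x,y)\}.$$
The next lemma gives one choice of representatives that will work for all the protocols in Theorem B.

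**Lemma 3.** *One can choose a representative $r(z)$ of each class $[z]$ so that the map $\delta(z)=z-r(z)\in\Omega_0$ has the following property.*

*Let $x,y\in\Omega$, and suppose that $T=T(x,y)$ is infinite and densely ordered. Then there is a non-maximal $w\in T$ such that, for every $b\in T$ with $b>w$, some $w'\in T\cap(w,b)$ satisfies*
$$\delta(\langle x,y\rangle_{w'})=\delta(\langle x,y\rangle_w)+\mathbf e_{w'}.\tag{1}$$

*Proof.* **Construction.** Consider any pair $p=(x,y)\in\Omega^2$. If $s<t$ belong to $T(x,y)$, then $D(x,y)\cap(s,t]$ is nonempty and has no least element, so it is infinite. The splices at $s$ and $t$ differ exactly on this set. Hence $t\mapsto[\langle x,y\rangle_t]$ is injective on $T(x,y)$. Let $R_p$ be its image, with the order $<_p$ transferred from $T(x,y)$.

Say that $p$ and $q$ *overlap* if there are classes $u,v$ with both $u<_pv$ and $u<_qv$. By Zorn's lemma, choose a maximal set $P\subseteq\Omega^2$ in which no two distinct members overlap. Apply Lemma 2 to $(R_p)_{p\in P}$.

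Whenever $p=(x,y)\in P$, $t\in T(x,y)$ and $[\langle x,y\rangle_t]\in R_p^i$, give this class the representative
$$\langle x,y\rangle_t-i\,\mathbf e_t.\tag{2}$$
The class determines $p$, $i$ and $t$, so there is no conflict. Choose all remaining representatives arbitrarily.

**Verification.** Let $T=T(x,y)$ be infinite and dense. By maximality, $(x,y)$ overlaps some $q=(\bar x,\bar y)\in P$, possibly itself. Write $z^w=\langle x,y\rangle_w$ and $\bar z^w=\langle\bar x,\bar y\rangle_w$. There are $s<t$ in $T$ and $\bar s<\bar t$ in $T(\bar x,\bar y)$ such that
$$K=D(z^s,\bar z^{\bar s})\cup D(z^t,\bar z^{\bar t})$$
is finite. Since $T\cap(s,t)$ is infinite, it contains points $a_0<a_1$ for which the interval $U=[a_0,a_1]$ of $L$ misses $K$.

On $U$ we have $\bar z^{\bar s}=z^s=x$ and $\bar z^{\bar t}=z^t=y$. The sequences $x,y$ differ at both endpoints of $U$, whereas $\bar z^{\bar s},\bar z^{\bar t}$ agree outside $(\bar s,\bar t]$. Thus $U\subseteq(\bar s,\bar t]$, and so
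$$\bar x=x\quad\text{and}\quad\bar y=y\quad\text{on }U.$$
This has two consequences.

- The sets $T$ and $T(\bar x,\bar y)$ agree on $(a_0,a_1)$. Indeed, $D(x,y)$ and $D(\bar x,\bar y)$ agree on $U$ and both contain $a_1$.
- The difference $f=z^w-\bar z^w$ does not depend on $w\in U$. It is supported in $K$, because $z^w=\langle z^s,z^t\rangle_w$ and $\bar z^w=\langle\bar z^{\bar s},\bar z^{\bar t}\rangle_w$.

For $i=0,1$, let
$$T_i=\{w\in T\cap(a_0,a_1):[\bar z^w]\in R_q^i\}.$$
By (2),
$$\delta(z^w)=f+i\,\mathbf e_w\qquad(w\in T_i).$$
Between any two points of $T\cap U$ there is a copy of $\mathbb Q$ in $T$. By Lemma 2, there are therefore points of both $T_0$ and $T_1$ between them.

Choose any $w\in T_0$. It is non-maximal, since $w<a_1$. Given $b>w$ in $T$, choose $w'\in T_1$ between $w$ and $\min(b,a_1)$. Then (1) holds. ∎

## 3. Proof of Theorem B

Clearly (a) implies (b). If (b) holds, choose for each $d\in\Omega_0$ a play $\Gamma(d)$ with error set in $\mathcal E$. That error set is finite, so $\Gamma(d)\in\Omega_0$, and $\Gamma$ is a protocol. It remains to prove that (c) implies (a).

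### The strategy

Let $\Gamma$ be a protocol with error sets in $\mathcal E$. Take $r$ and $\delta$ from Lemma 3, and define the intended play for $c\in\Omega$ by
$$G(c)=r(c)+\Gamma(\delta(c)).$$
Then $D(c,G(c))\in\mathcal E$. Put
$$O_t=\{\langle d,\Gamma(d)\rangle_t:d\in\Omega_0\}.$$
By the definition of a protocol,
$$\text{two elements of }O_t\text{ that agree outside }t\text{ are equal.}\tag{3}$$

Call $z\in\Omega$ *regular at $t$* if $\delta(z)\in O_t$. Equivalently, $z=\langle c,G(c)\rangle_t$ for some $c\in\Omega$.

The information of player $t$ is a sequence on $L\setminus\{t\}$. All its completions to $L$ have the same representative. By (3), at most one of them is regular at $t$. She acts as follows.

- If a regular completion exists, she guesses its value at $t$.
- Otherwise we call her *lost*, and she guesses $\pi_t(g|_{<t})+1_t$, where $g|_{<t}$ is what she has heard.

Every splice $\langle c,G(c)\rangle_t$ is regular at $t$. So $G(c)$ is a play for $c$, and nobody is lost in it.

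### Uniqueness

Let $g$ be any play for $c$. By Lemma 1, the lost players form a well-ordered set. Let $I$ be the set of players before the first lost player, or $I=L$ if nobody is lost. Let $y$ agree with $g$ on $I$ and with $c$ elsewhere. Put
$$D=D(c,y)=D(c,g)\cap I.$$
The main task is to show that $D$ is finite.

**Step 1: comparison with intended plays.** For $s\in I$, the sequence $z^s=\langle c,y\rangle_s=\langle c,g\rangle_s$ is regular at $s$. Choose an assignment $c^s$ whose intended play $g^s=G(c^s)$ satisfies $z^s=\langle c^s,g^s\rangle_s$. Then
$$g^s|_{\le s}=g|_{\le s},\qquad c^s|_{>s}=c|_{>s},\qquad E_s:=D(c^s,g^s)\in\mathcal E.$$
We claim that, for $s<t$ in $I$,
$$D\cap(s,t]\text{ finite}\quad\Longrightarrow\quad D\cap(s,t]=E_s\cap(s,t].\tag{4}$$
Under this hypothesis, both $g$ and $g^s$ differ from $c$ at only finitely many points of $(s,t]$. If they differed from each other on $(s,t]$, there would be a first point of difference. The player there would hear the same guesses and see the same hats in both plays, which is impossible. This proves (4).

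**Step 2: all runs are finite.** Declare two points of $D$ equivalent if only finitely many points of $D$ lie between them. Call the classes *runs*. They are convex in $D$.

If $s$ lies in a run $\rho$, then (4) gives $\{t\in\rho:t>s\}\subseteq E_s$, and $E_s$ is finite. An infinite run would therefore have no least element, so it would contain an infinite decreasing sequence. Each of its finite subsets would lie above some $s\in\rho$ and hence belong to $\mathcal E$. This contradicts admissibility.

**Step 3: $D$ is finite.** Suppose not. The set $T=T(c,y)$ consists of the last points of the runs, so it is infinite. For $s\in T$ and $n\in L$ with $n>s$,
$$D\cap(s,n)\ne\varnothing\quad\Longrightarrow\quad T\cap(s,n)\ne\varnothing.\tag{5}$$
Indeed, $D\cap(s,n)$ has no least element, so it is infinite. It meets two runs, and the earlier of these ends inside $(s,n)$.

If $s<n$ both belong to $T$, then $n$ is not an immediate successor of $s$ in $D$, so (5) applies. Hence $T$ is densely ordered. Take $w\in T$ as in Lemma 3.

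There is $b\in T$ with $b>w$ and $E_w\cap(w,b)=\varnothing$. To see this, start with any $b\in T$ above $w$. If $E_w\cap(w,b)$ is nonempty, let $n$ be its least element, and note that $n\in I$. If $D\cap(w,n)$ were empty, (4) would make $n$ the immediate successor of $w$ in $D$, contrary to $w\in T$. So (5) gives a point of $T$ in $(w,n)$, and we replace $b$ by that point.

Lemma 3 now gives $w'\in T\cap(w,b)$ with
$$\delta(z^{w'})=\delta(z^w)+\mathbf e_{w'}.$$
The sequences $c^w$ and $g^w$ agree on $(w,w']$. Therefore
$$z^w=\langle c^w,g^w\rangle_w=\langle c^w,g^w\rangle_{w'},$$
so $z^w$ is regular at $w'$. The sequence $z^{w'}$ is also regular at $w'$, because $w'\in I$. Thus both $\delta(z^w)$ and $\delta(z^w)+\mathbf e_{w'}$ lie in $O_{w'}$. This contradicts (3).

**Step 4: conclusion.** Since $D$ is finite, $g$ and $G(c)$ differ at only finitely many points of $I$. They are plays for the same assignment, so they cannot have a first point of difference. Hence they agree on $I$.

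If there were a first lost player in $g$, she would have the same information as in $G(c)$, where nobody is lost. So $I=L$ and $g=G(c)$. ∎

## 4. Proof of Theorem A

Suppose that $A$ is not coinitial, and choose $t$ such that no player $s\le t$ belongs to $A$. If all these players were always correct, player $t$ would have the same information under the assignments $0$ and $\mathbf e_t$. She cannot be correct under both. Taking $A=\varnothing$ also recovers the known fact that zero errors cannot be guaranteed.

Now let $A$ be coinitial. Let $C$ be the common palette, with one fixed abelian group structure. The subsets of $A$ of size at most one form an admissible family. By Theorem B, it suffices to construct a protocol with such error sets.

**Suppose that $L$ has a least element $o$.** Then $o\in A$. Put
$$\Gamma(d)_o=\sum_{t>o}d_t,\qquad \Gamma(d)_t=d_t\quad(t>o).$$
Each later player recovers her colour by subtraction, so this is a protocol.

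**Suppose that $L$ has no least element.** We first construct a labelling
$$\ell:A\times(C\setminus\{0\})\to C$$
such that, for every $t\in L$, every label is taken by a pair $(h,v)$ with $h<t$.

If $C$ is infinite, let $\ell(h,v)$ be the image of $v$ under a fixed bijection $C\setminus\{0\}\to C$.

If $C$ is finite, take $C=\mathbb Z_q$. Construct a strictly decreasing transfinite sequence $(h_\alpha)$ in $A$, continuing as long as possible. It is coinitial and has limit length. Put $\ell(h_{\gamma+n},v)=n\bmod q$ whenever $\gamma$ is zero or a limit ordinal and $n<\omega$. Label all other pairs arbitrarily.

For each $d\in\Omega_0$, choose a pair $(h,v)$ with label $\sum_t d_t$ and with $h$ before every nonzero entry of $d$. Obtain $\Gamma(d)$ from $d$ by replacing the zero at $h$ with $v$. The only error is at $h\in A$.

A player $t$ who hears only zeros knows that $t\le h$, so $d$ vanishes up to and including $t$. She sees the rest of $d$. Any other player recognises $(h,v)$ as the first nonzero guess. She then knows $d_h=0$, all other entries except $d_t$, and the sum of all entries. In both cases she can determine $d$, and hence $\Gamma(d)_t$. Thus $\Gamma$ is a protocol. ∎

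**Remark.** When $L$ has a least element, every possible piece of information has a regular completion, so nobody is ever lost. The classical sum strategy is then itself well-posed with the representatives of Lemma 3. In particular, the failure on $[0,1]$ in [4, Theorem 1.5] can be repaired by changing only the representatives.

## 5. Proof of Theorem C

By Theorem B, it is enough to work with protocols. The hypothesis of part 2 says exactly that every $\mu(t)$ is infinite.

### The lower bound in part 2

Let $\Gamma$ be a protocol and let $t_1<\dots<t_m$ be a tower. We construct an assignment $d$, supported in the tower, with at least $m$ errors. We choose $d_{t_m},\dots,d_{t_1}$ in this order.

Let $j\ge2$, and suppose that the hats after $t_j$ have been fixed. If there is no error in $(t_{j-1},t_j)$, all guesses in that interval are zero. The guess of $t_j$ is then determined by the guesses up to and including $t_{j-1}$. These form a finitely supported sequence. Since $\mu(t_{j-1})$ is infinite, there are at most $\mu(t_{j-1})<|C_{t_j}|$ such sequences.

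Choose $d_{t_j}$ different from all the resulting guesses. Whatever the remaining choices are, there will be an error in $(t_{j-1},t_j]$.

Finally, if there is no error before $t_1$, then player $t_1$ hears only zeros, and there is at most one guess she can make. Choose $d_{t_1}$ different from it. This forces an error at or before $t_1$, so there are at least $m$ errors in total.

### The upper bound in part 2

Suppose that there is no tower of length $k+1$. We divide $L$ into at most $k$ blocks and send one checksum for each block.

**Blocks.** Put $\kappa_0=0$. As long as some palette has size greater than $\kappa_{j-1}$, choose $t_j$ to minimise $\mu(t)$ subject to $|C_t|>\kappa_{j-1}$, and put $\kappa_j=\mu(t_j)$.

The inequality $|C_{t_{j+1}}|>\mu(t_j)$ forces $t_{j+1}>t_j$, so these points form a tower. The process therefore stops after $m\le k$ steps, with infinite cardinals $\kappa_1<\dots<\kappa_m$. Define
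$$I_j=\{t:|C_s|\le\kappa_j\text{ for all }s\le t\},\qquad B_j=I_j\setminus I_{j-1}.$$
The sets $I_j$ are initial segments, $I_0=\varnothing$, $I_m=L$, and $t_j\in B_j$. If $t\in B_j$, then some $s\le t$ has $|C_s|>\kappa_{j-1}$. Hence
$$|C_t|\le\kappa_j\le\mu(t)\qquad(t\in B_j).\tag{6}$$

Choose an abelian group $H_j$ of size $\kappa_j$. For $t\in B_j$, choose an injection $\iota_t:C_t\to H_j$ with $\iota_t(0)=0$. Define the checksum
$$\sigma_j(d)=\sum_{t\in B_j}\iota_t(d_t)\qquad(d\in\Omega_0).$$
The message sets will be $M_1=H_1\times\mathbb N^{m-1}$ and $M_j=H_j$ for $j\ge2$. Thus $|M_j|=\kappa_j$.

**Signals.** A *signal* is a pair $(h,v)$ with $h\in L$ and $v\in C_h\setminus\{0\}$. If $B_j$ has a least element whose palette has size $\kappa_j$, call that player the *leader* of $B_j$.

*Claim.* For each $j$ there is a partial labelling $\ell_j$ of signals by elements of $M_j$ with the following property. Let $a\in M_j$, and let $S\subseteq L$ be a finite set not containing a leader of $B_j$. Then some signal $(h,v)$ has label $a$, has $h\in I_j\setminus S$, and satisfies $h<s$ for all $s\in S\cap B_j$. If $B_j$ has a leader, all labelled signals are located at the leader.

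*Proof.* There are three cases.

If $B_j$ has a leader, label her nonzero colours bijectively by $M_j$.

If there is no leader but $|I_{j-1}|\ge\kappa_j$, partition $I_{j-1}$ into infinite sets indexed by $M_j$. Label each signal located in $I_{j-1}$ by the index of its part.

In the remaining case,
$$\sum_{s\in I_{j-1}}|C_s|\le|I_{j-1}|\cdot\kappa_{j-1}<\kappa_j.$$
By (6), we have $\sum_{s\in B_j,\,s\le t}|C_s|\ge\kappa_j$ for every $t\in B_j$. Consequently $B_j$ has no least element, since that player would be a leader. Also, for each $t\in B_j$, there are at least $\kappa_j$ signals $(h,v)$ with $h\in B_j$ and $h\le t$.

The set $J=\{t\in B_j:t\le t_j\}$ is coinitial in $B_j$ and has size at most $\mu(t_j)=\kappa_j$. By a recursion of length $\kappa_j$, assign to each $(t,a)\in J\times M_j$ a new signal $(h,v)$ with $h\in B_j$ and $h\le t$, and label it $a$. Given $S$, use any $t\in J$ before all of $S\cap B_j$. This proves the claim. □

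**The protocol.** For $d\in\Omega_0$, let $d^\circ$ be obtained by changing the hats of all leaders to zero. The value $\Gamma(d)$ will depend only on $d^\circ$. If $d^\circ=0$, put $\Gamma(d)=0$. Then only leaders can err, and there are at most $m$ of them.

Otherwise use the claim to choose signals $(h_j,v_j)$ in the order $j=m,\dots,1$. At stage $j$, let $S$ consist of the support of $d^\circ$, the positions already chosen, and the leaders of the other blocks. This set does not contain a leader of $B_j$, because the earlier stages avoided her.

For $j\ge2$, use the label $\sigma_j(d^\circ)$. For $j=1$, use the label
$$(\sigma_1(d^\circ),n_2,\dots,n_m),$$
where $h_i$ is the $n_i$-th element of the finite set $\operatorname{supp}(d^\circ)\cup\{h_2,\dots,h_m\}$. Since $B_1=I_1$ is an initial segment, $h_1$ precedes this entire set.

Obtain $\Gamma(d)$ from $d^\circ$ by replacing the zero at each $h_j$ with $v_j$. Every leader is one of the $h_j$, so there are at most $m$ errors.

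We check that each player $t\in B_j$ can determine $d^\circ$. If she hears only zeros, then $d^\circ$ vanishes up to and including $t$, and she sees the rest.

Otherwise the first nonzero guess is $(h_1,v_1)$, and its label tells her $n_2,\dots,n_m$. For $i\ge2$, the $n_i$-th subsequent nonzero guess is $(h_i,v_i)$, if she has heard that many. If she has not, then $h_i\ge t$. She can thus identify every signal she has heard, and so she knows $d^\circ$ everywhere except possibly at $t$. There are now two possibilities.

- If $h_j<t$, she knows $\sigma_j(d^\circ)$ and recovers $d^\circ_t$ by subtraction.
- If $h_j\ge t$, then $d^\circ_t=0$, because $h_j$ precedes $\operatorname{supp}(d^\circ)\cap B_j$.

Thus $\Gamma$ is a protocol, which proves part 2. Note that $\Gamma(0)=0$.

### Part 1

The stated condition says exactly that there is no tower of length two. By part 2, only the case of a first player $o$ with a finite palette remains. In this case the condition says that $|C_u|\le|C_o|$ for all $u$.

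If it holds, choose injections $\iota_t:C_t\to C_o$ with $\iota_t(0)=0$. Let player $o$ announce $\sum_{t>o}\iota_t(d_t)$, and let everyone else guess correctly. This is a protocol, again with $\Gamma(0)=0$.

If $|C_u|>|C_o|$, apply the lower-bound argument to the tower $o<u$. The counting step remains valid, since player $o$ has only $|C_o|=\mu(o)$ possible guesses. It forces two errors.

### Part 3

We divide $L$ into consecutive pieces $L_\alpha$ by transfinite recursion. If the remaining final segment $V$ is nonempty, choose $t\in V$ to minimise $\sum_{s\in V,\,s\le t}|C_s|$. Let the next piece be $\{s\in V:s\le t\}$.

By minimality, each piece satisfies the condition in part 1 when regarded as a game on its own. The constructions above give it a protocol $\Gamma_\alpha$ with at most one error and with $\Gamma_\alpha(0)=0$.

Apply these protocols separately to the pieces. A finitely supported assignment is zero on all but finitely many pieces, so the result is a protocol $\Omega_0\to\Omega_0$. Its error sets are finite and meet each piece at most once.

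The family of all such sets is admissible. Indeed, the pieces are well-ordered, so every infinite decreasing sequence eventually stays in one piece. Theorem B completes the proof. ∎

## 6. Proof of Theorem D

The players are $o$ and $0,1,2,\dots$. Player $o$ is below everyone else, and $m$ is below $n$ exactly when $m\ge n+2$. This is a partial order of width two. Player $n$ hears $o$ and all $m\ge n+2$, and sees the hats of $0,\dots,n-1$ and $n+1$. The colours are the elements of $\mathbb Z_2$.

For the first assertion, use the usual parity strategy. Choose representatives in $\mathbb Z_2^{\mathbb N}$ modulo finite differences, and define the parity of a sequence as the parity of its distance from its representative. Player $o$ announces the parity of the hats she sees. Every other player completes her heard and seen sequence on $\mathbb N$ to that parity. For every assignment, there is a play in which everyone other than $o$ is correct.

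Now suppose that a well-posed strategy has at most one error. Nobody sees the hat of $o$, so changing it does not change the play. Since that hat can be chosen to make $o$ wrong, all other players are always correct.

Let $P(x)$ be the guess of $o$ when the other hats are $x\in\mathbb Z_2^{\mathbb N}$. Correctness of player $n$ says that
$$F_n\bigl(P(x),x|_{\mathbb N\setminus\{n\}}\bigr)=x_n\qquad\text{for every }x.\tag{7}$$
In particular, changing one coordinate of $x$ changes $P(x)$.

There are four sequences satisfying $x_{n+2}=x_{n+1}+x_n$ for all $n$. Two distinct ones, say $c$ and $g$, satisfy
$$P(c)+c_1=P(g)+g_1.$$
Their sum $e=c+g$ satisfies the same recurrence. By induction,
$$e_{n+1}+\sum_{i=0}^{n-1}e_i=e_1\qquad(n\ge0).$$

Let $z^n$ agree with $c$ on $\{0,\dots,n-1,n+1\}$ and with $g$ elsewhere. Then
$$P(z^n)=P(g)+e_{n+1}+\sum_{i=0}^{n-1}e_i=P(g)+e_1=P(c).$$
Apply (7) to $z^n$. If player $n$ sees the hats $c$, hears $P(c)$ from $o$, and hears the guesses $g$ from her other predecessors, then she guesses $g_n$.

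So $(P(c),g)$ is a play for the hats $c$. It differs from the play $(P(c),c)$, which contradicts well-posedness. ∎
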